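\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title[Asymptotic speed for an arbitrary compact source]
{Asymptotic speed of level-set forced mean curvature flow with an arbitrary compact source}
\author{Claude}
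\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal solution of $u_t-(\Div(Du/|Du|)+1)|Du|=c\one_E$ for an arbitrary compact set $E\subset\R^n$, $n\ge2$. We prove that $u(x,t)/t$ converges off finitely many spheres of radius $n-1$. These spheres bound disjoint balls, and the limit is constant in each ball and in the exterior. An example shows that the limit can fail to exist on such a sphere. For convex polytopes we prove that the solution is unique and H\"older continuous, that it grows at a single speed up to a locally bounded error, and that this speed depends continuously on the size of the polytope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Problem and Background}
Giga, Mitake and Tran \cite{GMT} proposed the following model for the height $u$ of a crystal that grows by birth and spread:
\[
{\rm(C)}\qquad
\begin{cases}
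\displaystyle u_t-\left(\Div\left(\frac{Du}{|Du|}\right)+1\right)|Du|=f(x)&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=0&\text{on }\R^n,
\end{cases}
\]
where $n\ge2$, $f=c\one_E$, $c>0$ and $E$ is compact. Layers are born on $E$ at rate $c$, and their edges move by $V=\kappa+1$. Since the source is discontinuous, one works with the maximal viscosity solution. The basic question is whether the \emph{asymptotic speed} $\lim_{t\to\infty}u(x,t)/t$ exists.

The two main theorems of \cite{GMT} give the following.
\begin{itemize}
\item[(a)] Let $E$ be a closed ball of radius $R_0$. The speed is $0$ if $R_0<n-1$ and $c$ if $R_0>n-1$. If $R_0=n-1$, then $u=ct\one_E$.
\item[(b)] Let $E=[-d,d]^2\subset\R^2$. The speed is $0$ if $d<1/\sqrt2$ and $c$ if $d>1$. If $1/\sqrt2<d<1$, the lower and upper limits of $u/t$ lie in $(0,c)$.
\end{itemize}
The existence of the speed in the last case was left open, as were the case $d=1/\sqrt2$ and, outside the unit disk, the case $d=1$.

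Giga, Mitake, Ohtsuka and Tran \cite{GMOT} later proved that for a compactly supported \emph{Lipschitz} source the speed exists and is independent of $x$. Their proof rests on a gradient bound that depends on $\|Df\|_{L^\infty}$. By (a), neither this bound nor their conclusion extends to $c\one_E$. To our knowledge, the problem for a general set $E$ has remained open.

\subsection{Main results}
Put $\rho:=n-1$. We allow any source such that
\begin{equation}\label{f}
f:\R^n\to[0,c]\text{ is upper semicontinuous},\qquad \supp f\subset B(0,R),\qquad R>\rho.
\end{equation}
An open ball of radius $\rho$ is called \emph{critical}. Let $u$ be the maximal solution of (C). For a critical ball $B$, let $u^B$ be the maximal solution with source $f\one_{\ol B}$. Define
\[
\lam_\infty:=\sup_{t>0}\frac1t\inf_{B(0,R)}u(\cdot,t),\qquad
\lam(B):=\inf_{t>0}\frac1t\max_{\R^n}u^B(\cdot,t).
\]
We call $B$ \emph{exceptional} if $\lam(B)>\lam_\infty$. We write $f_*$ for the lower semicontinuous envelope of $f$, and $\langle\cdot\rangle_{\pl B}$ for the mean over $\pl B$.

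\begin{thm}\label{thm:main1}
Assume $n\ge2$ and \eqref{f}.
\begin{itemize}
\item[(i)] There are finitely many exceptional balls $B_1,\dots,B_N$ $(N\ge0)$, and they are pairwise disjoint.
\item[(ii)] Locally uniformly in $\R^n\setminus\bigcup_i\pl B_i$,
\[
\lim_{t\to\infty}\frac{u(x,t)}t=
\begin{cases}\lam(B_i)&\text{if }x\in B_i,\\ \lam_\infty&\text{if }x\notin\bigcup_i\ol{B_i}.\end{cases}
\]
\item[(iii)] Every exceptional ball satisfies $\langle f_*\rangle_{\pl B}\le\lam_\infty<\lam(B)\le\langle f\rangle_{\pl B}$.
\end{itemize}
In particular, let $f=c\one_E$, and suppose that $\pl E$ meets every sphere of radius $n-1$ in a set of surface measure zero. Then $u/t\to\lam_\infty$ locally uniformly in $\R^n$.
\end{thm}

The spheres cannot be removed from statement (ii).

\begin{thm}\label{thm:main2}
There is a compact set $E\subset\R^2$ such that, for $f=\one_E$, the quotient $u(x,t)/t$ has no limit at any point of the unit circle.
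\end{thm}

For squares, and for all convex polytopes, much more is true.

\begin{thm}\label{thm:main3}
Let $Q\subset\R^n$ be a compact convex polytope with $0\in\inter Q$, and let $f=c\one_{dQ}$ with $d>0$.
\begin{itemize}
\item[(i)] Problem {\rm(C)} has exactly one viscosity solution, and
\[
|u(x,t)-u(y,t)|\le C|x-y|^{1/4}\qquad\text{for }|x-y|\le1,\ t\ge0.
\]
\item[(ii)] There is $\lam(d)\in[0,c]$ such that $-C(1+|x|)\le u(x,t)-\lam(d)t\le C$.
\item[(iii)] The function $\lam$ is locally $\frac14$-H\"older continuous. There are $0<d_0<d_1$ such that $\lam=0$ on $(0,d_0]$, $\lam$ is strictly increasing on $[d_0,d_1]$, and $\lam=c$ on $[d_1,\infty)$.
\item[(iv)] If $Q=[-1,1]^2$, then $d_0=1/\sqrt2$ and $d_1=1$.
\end{itemize}
\end{thm}

Thus for squares the speed exists for every $d$. The solution is bounded when $d=1/\sqrt2$, and it has speed $c$ in the whole plane when $d=1$.

We close with related work and the origin of our tools. The subadditivity of $\max u(\cdot,t)$ comes from \cite{GMOT}. Our replacement for the gradient bound is Proposition \ref{prop:rigid}, a form of Alexandrov's theorem averaged over levels. It follows the strategy of Montiel and Ros \cite{MR}, which was extended to rough sets in \cite{DM,JN1}, and it uses distance functions as in Soner \cite{S}. Stationary sets of the forced flow are classified in \cite{FJM,JN2}. A planar Alexandrov theorem in the viscosity sense appears in \cite{GMT2}, together with two cases of convergence of $u-\lam t$ for Lipschitz sources. Hamamuki and Misu \cite{HM} obtain comparison and uniqueness results for discontinuous sources by scaling, and apply them to a driving force of the opposite sign. Section \ref{sec:polytope} combines such a scaling with the method of Ishii and Lions \cite{IL}. The obstacle problems that arise in \cite{GMT} are studied by Misu \cite{Mi}, who also uses a closed curve argument like the one in Section \ref{sec:upper}.

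\section{Wellposedness and basic estimates}\label{sec:well}
For a unit vector $\nu$ put $\tr_\nu X:=\tr X-X\nu\cdot\nu$, and write
\[
\cF[v]:=\tr_\nu D^2v+|Dv|,\qquad \nu=Dv/|Dv|.
\]
Inequalities are meant in the viscosity sense, as in \cite[Section 2]{GMT}. Where the gradient of a test function vanishes, the inequality is required for some unit vector $\nu$. The source is $f$ for subsolutions and $f_*$ for supersolutions. Solutions of (C) are bounded and compactly supported on bounded time intervals. We freely use the comparison principle for continuous sources, and the identity $\cF[\Theta(v)]=\Theta'(v)\cF[v]$ for nondecreasing $\Theta$; see \cite{G}.

Choose smooth $f^k\downarrow f$ with $0\le f^k\le c$, supported in a fixed compact subset of $B(0,R)$. The corresponding solutions $u^k$ are Lipschitz \cite[Section 4.2]{GMOT}, and $u^k\downarrow u$ as in \cite[Section 2]{GMT}. The function $u$ is upper semicontinuous, and it lies above every compactly supported subsolution with nonpositive initial data. Hence it is monotone in $f$ and, by stability, continuous along decreasing sequences of sources.

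Comparison with time translates gives
\begin{equation}\label{time}
0\le u(x,t+s)-u(x,t)\le cs\qquad(s\ge0),
\end{equation}
and likewise for $u^k$. Therefore, for each $t>0$,
\begin{equation}\label{ell}
|\cF[u^k(\cdot,t)]|\le c,\qquad \cF[u(\cdot,t)]\ge-c,\qquad \cF[u_*(\cdot,t)]\le c.
\end{equation}

\begin{lem}\label{lem:spread}
Let $v$ be lower semicontinuous and bounded below, with $\cF[v]\le\ep$ in $\R^n$. If $v\ge a$ on $\ol B(z,\rho+\eta)$, then
\[
v(x)\ge a-\ep(1+\rho/\eta)(|x-z|-\rho-\eta)_+.
\]
\end{lem}
\begin{proof}
Let $M>\ep(1+\rho/\eta)$. On $\{|x-z|\ge\rho+\eta\}$ we have $\cF[-M|x-z|]=M(1-\rho/|x-z|)>\ep$. So the minimum of $v+M|x-z|$ over this set is attained on its boundary.
\end{proof}

Set $m(t):=\max u(\cdot,t)$ and $\ell(t):=\inf_{B(0,R)}u(\cdot,t)$. Define $m^k,\ell^k$ from $u^k$, and $m^B$ from $u^B$, in the same way. Then $m^k\downarrow m$ and $\ell^k\downarrow\ell$.

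\begin{lem}\label{lem:add}
The function $m$ is subadditive and $\ell$ is superadditive. In particular, $\ell(t)/t\to\lam_\infty$ and $m^B(t)/t\to\lam(B)$. Moreover,
\[
u(x,t)\ge\ell(t)-C|x|\quad\text{for all }x,\qquad u^k(x,t)\le\ell^k(t)\quad\text{for }|x|\ge3R.
\]
\end{lem}
\begin{proof}
Comparison gives $u^k(\cdot,t+s)\le m^k(t)+u^k(\cdot,s)$.

Let $r'=1-\rho/r$ with $r(0)=R$. The support of $u^k(\cdot,s)$ stays in the expanding ball that starts from a slightly smaller radius. Hence $u^k(\cdot,s)+\ell^k(t)\one_{\ol B(0,r(s))}$ is a subsolution. It lies below $u^k(\cdot,t+s)$ at $s=0$, and so for all $s$. Thus $\ell^k$ is superadditive. Now let $k\to\infty$ and apply Fekete's lemma.

The lower bound for $u$ follows from Lemma \ref{lem:spread}. If $|x|\ge3R>R>|y|$, the open half-space of points nearer to $x$ than to $y$ misses $B(0,R)$. Comparing $u^k$ with its reflection in this half-space gives $u^k(x,t)\le u^k(y,t)$.
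\end{proof}

The next estimate is Minkowski's formula integrated over levels. Its error term does not depend on the number of levels.

\begin{lem}\label{lem:mink}
Let $\ell^k(t)<h_1<h_2$ and $\theta:=\min\{(u^k(\cdot,t)-h_1)_+,h_2-h_1\}$. Then
\[
\rho\int|D\theta|\le n\int\theta+3cR\,|B(0,3R)|.
\]
\end{lem}
\begin{proof}
As in \cite{ES} and \cite[Section 4.2]{GMOT}, $u^k$ is the locally uniform limit of smooth solutions of
\[
w_t=W\big(\Div(Dw/W)+1\big)+f^k,\qquad W=\sqrt{|Dw|^2+\ep^2},\qquad w(\cdot,0)=0.
\]
The maximum principle gives $\ep\le w_t\le c+\ep$. Thus $\Div(Dw/W)=-1+g/W$ with $|g|\le c+\ep$. Let $\Theta$ be smooth, with $\Theta=0$ on $(-\infty,h_1]$ and $0\le\Theta'\le1$. Then
\begin{multline*}
\Div\Big(\Theta'(w)\Big[\frac{x\cdot Dw}{W}Dw-Wx\Big]\Big)\\
=-\ep^2\Theta''(w)\frac{x\cdot Dw}W-x\cdot D\Theta(w)+\Theta'(w)\Big[g\frac{x\cdot Dw}W+\frac{|Dw|^2}W-nW\Big].
\end{multline*}
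For small $\ep$ we have $w<h_1$ on $\pl B(0,3R)$. Integrate over $B(0,3R)$ and use $nW-|Dw|^2/W\ge\rho|Dw|$. Then let $\ep\to0$, and let $\Theta$ tend to the truncation. The claim follows from the lower semicontinuity of the total variation.
\end{proof}

\section{Heuristic observation}
This section is only a guide to the proofs. The levels between $\ell(t)$ and $m(t)$ are confined to $B(0,3R)$. If there are many of them, then $|Du|$ is large on most of them. By \eqref{ell}, their mean curvature is then close to $1$. Alexandrov's theorem suggests that they bound unions of critical balls. Each ball is a stationary barrier, so the crystal inside it should grow at its own speed $\lam(B)$. The height on $\pl B$ itself is that of the level curves that cross $\pl B$. These curves are exponentially close to $\pl B$, so they feel the source at ever smaller scales. This is the mechanism behind Theorem \ref{thm:main2}.

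\section{The shape of high level sets}\label{sec:rigid}

\begin{prop}\label{prop:rigid}
Let $t_j>0$, $L_j\to\infty$ and $a_j\ge\ell(t_j)+L_j$. Along a subsequence, there is a union $\Om$ of finitely many disjoint critical balls, possibly empty, such that:
\begin{itemize}
\item[(i)] on each compact subset of $\Om$, $u(\cdot,t_j)\ge a_j-L_j$ for large $j$;
\item[(ii)] on each compact subset of $\R^n\setminus\ol\Om$, $u(\cdot,t_j)<a_j$ for large $j$.
\end{itemize}
\end{prop}
\begin{proof}
Choose $k_j$ so large that $\ell^{k_j}(t_j)\le\ell(t_j)+1$, and that every point of $B(0,3R)$ where $u(\cdot,t_j)<a_j-L_j$ is within $1/j$ of a point where $u^{k_j}(\cdot,t_j)<a_j-L_j$. Put
\[
v:=1+\frac{2}{L_j}\big(u^{k_j}(\cdot,t_j)-a_j\big),\qquad \ep:=\frac{2c}{L_j},\qquad\eta:=\ep^{1/3},\qquad\rho':=\rho+2\eta.
\]
We omit the index $j$, and $o(1)$ refers to $j\to\infty$. We have $|\cF[v]|\le\ep$, and $v\le-1/2$ outside $B(0,3R)$. By Lemma \ref{lem:mink}, $\theta:=\min\{v_+,1\}$ satisfies
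\begin{equation}\label{mink}
\rho'\int|D\theta|\le n\int\theta+o(1).
\end{equation}
For $\sig\in(0,1)$ let
\[
d(x,\sig):=\dist(x,\{v\le\sig\}),\qquad G:=\tfrac12(\rho'-d)^2.
\]
For large $j$ we have $d\le\rho+\eta$. Otherwise Lemma \ref{lem:spread} would give $v\ge-C\ep/\eta$ on $\pl B(0,3R)$.

\emph{Step 1: $\Delta G$ is almost $n$.} Call $\zeta$ admissible for $\sig$ if it is Lipschitz, $0\le\zeta\le1$, and $\zeta=0$ on $\{v\le\sig\}$. Put
\[
T_\sig(\zeta):=-\int\big(DG(\cdot,\sig)\cdot D\zeta+n\zeta\big).
\]
By Lemma \ref{lem:dist}(i) in the Appendix, $T_\sig(\zeta)\ge-\omega(\sig)$ for a.e.\ $\sig$ and all admissible $\zeta$, where $\omega\ge0$ and $\int_0^1\omega=o(1)$. For $\zeta_r:=\min\{d/r,1\}$ we have
\[
T_\sig(\zeta_r)\le\frac{\rho'}r|\{0<d<r\}|-n\int\zeta_r.
\]
As $r\to0$,
\begin{equation}\label{content}
\frac1r\int_0^1\one_{\{0<d<r\}}\,d\sig=\frac1r\Big(\theta(x)-\min_{\ol B(x,r)}\theta\Big)\longrightarrow|D\theta(x)|
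\end{equation}
boundedly and almost everywhere. Set $\del(\sig):=2\omega(\sig)+\liminf_{r\to0}T_\sig(\zeta_r)\ge\omega(\sig)$. Fatou's lemma and \eqref{mink} give $\int_0^1\del=o(1)$.

If $\zeta$ is admissible and compactly supported in $\{v>\sig\}$, then $\zeta_r-\zeta$ is admissible for small $r$. So $T_\sig(\zeta)\le T_\sig(\zeta_r)+\omega(\sig)$. By approximation,
\begin{equation}\label{key}
|T_\sig(\zeta)|\le\del(\sig)\qquad\text{for a.e.\ $\sig$ and all admissible }\zeta.
\end{equation}

\emph{Step 2: the balls.} Choose $\sig_j\in(0,1/2)$ such that \eqref{key} holds and $\del(\sig_j)=o(1)$. Along a subsequence, $d(\cdot,\sig_j)$ converges uniformly to the distance $d_\infty\le\rho$ from a closed set. Let $\Om:=\{d_\infty>0\}\subset B(0,3R)$ and $G_\infty:=(\rho-d_\infty)^2/2$.

By \eqref{key}, $\Delta G_\infty=n$ in $\Om$. Thus $G_\infty$ is smooth there, and $|DG_\infty|^2=2G_\infty$. Taking the Laplacian gives $|D^2G_\infty|^2=n$. Together with $\Delta G_\infty=n$, this forces $D^2G_\infty=I$. So on each component of $\Om$ we have $d_\infty=\rho-|x-z|$ for some $z$, and the component is $B(z,\rho)$. Statement (i) follows from the choice of $k_j$.

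\emph{Step 3: no volume or perimeter remains outside $\ol\Om$.} Let $\varphi\in C_c^\infty(\R^n\setminus\ol\Om)$ with $0\le\varphi\le1$. On its support, $d(\cdot,\sig_j)\to0$ uniformly. Taking $\zeta=\varphi\,d(\cdot,\sig_j)$ in \eqref{key} gives $\int_{\{v>\sig_j\}}\varphi=o(1)$. Hence
\begin{equation}\label{novol}
|\{v\ge1/2\}\cap K|=o(1)\qquad\text{for every compact }K\subset\R^n\setminus\ol\Om.
\end{equation}
Next take $\zeta=\varphi\zeta_r$ in \eqref{key}, integrate over $\sig\in(1/2,1)$, and let $r\to0$ as in \eqref{content}. With $\tilde\theta:=\max\{\theta,1/2\}$ we get
\begin{equation}\label{noper}
\rho'\int\varphi|D\tilde\theta|\le\int_0^1\del+C_\varphi\,|\{v\ge1/2\}\cap\supp\varphi|=o(1).
\end{equation}

\emph{Step 4: proof of {\rm(ii)}.} If (ii) fails, then along a subsequence $v(y_j)\ge1$ with $y_j\to y\notin\ol\Om$. Fix $r\le1/4$ such that $\ol B(y,3r)$ misses $\ol\Om$. Let $e(x,\sig):=\dist(x,\{v\ge\sig\})\le|x-y_j|$. Apply Lemma \ref{lem:dist}(ii) with
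\[
\zeta=\min\{e/s,1\}\,\xi,\qquad \xi:=\big(r-e-\tfrac12|x-y_j|\big)_+.
\]
We have $B(y_j,r/2)\subset\{\xi>0\}\subset B(y_j,2r)$, and $-De\cdot D\xi\ge1/2$ a.e.\ on $\{e>0,\ \xi>0\}$. Therefore
\[
\frac14\int_{B(y_j,r/2)}\min\{e/s,1\}\le\frac rs\,|\{0<e<s\}\cap B(y_j,2r)|+\omega'(\sig).
\]
Integrate over $\sig\in(1/2,1)$ and let $s\to0$, as in \eqref{content}. This gives
\[
\frac18\,|B(y_j,r/2)\cap\{v<1/2\}|\le r\int_{B(y_j,2r)}|D\tilde\theta|+o(1),
\]
which contradicts \eqref{novol} and \eqref{noper}.
\end{proof}

\begin{cor}\label{cor:ball}
{\rm(i)} For each $\del\in(0,\rho)$ there is $L$ with the following property. If $u(y,t)\ge\ell(t)+L$, then $u(\cdot,t)\ge u(y,t)-L$ on some ball $B(z,\rho-\del)$ with $|z-y|\le\rho+\del$.

{\rm(ii)} If $t_j\to\infty$, then along a subsequence there is a finite union $\Om$ of disjoint critical balls such that all limit points of the sets $\{u(\cdot,t_j)\ge\ell(t_j)+\sqrt{t_j}\}$ lie in $\ol\Om$.
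\end{cor}
\begin{proof}
If (i) fails for $L=j$ at $(y_j,t_j)$, apply Proposition \ref{prop:rigid} with $a_j=u(y_j,t_j)$ and $L_j=j$. The points $y_j$ lie in $B(0,3R)$ and accumulate in $\ol\Om$, so part (i) of the proposition gives a contradiction. For (ii), take $L_j=\sqrt{t_j}$ and $a_j=\ell(t_j)+L_j$.
\end{proof}

Note that a connected open subset of $\ol\Om$ lies in one component of $\Om$.

\section{The asymptotic speed for a general source}\label{sec:general}
We prove Theorem \ref{thm:main1} through Propositions \ref{prop:lower}, \ref{prop:upper} and \ref{prop:trace}.

\subsection{Lower estimates}
Lemma \ref{lem:add} gives $\liminf u/t\ge\lam_\infty$ locally uniformly in $\R^n$.

\begin{prop}\label{prop:lower}
Let $B=B(z,\rho)$ and $\del\in(0,\rho)$. There is $L$ such that
\begin{equation}\label{inball}
u\ge u^B\ge m^B(t)-L\ge\lam(B)t-L\qquad\text{on }B(z,\rho-\del)\times[0,\infty).
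\end{equation}
The exceptional balls are disjoint and finite in number.
\end{prop}
\begin{proof}
By (a) of the Introduction, $u^B=0$ outside $\ol B$. So the function $\ell$ associated with $u^B$ vanishes. Suppose $m^B(t)>L$, as there is nothing to prove otherwise. Corollary \ref{cor:ball}(i), applied to $u^B$ with $\del/2$, gives a ball of radius $\rho-\del/2$ on which $u^B\ge m^B(t)-L>0$. This ball lies in $\ol B$, so it contains $B(z,\rho-\del)$.

For any $t_j\to\infty$ and $\Om$ as in Corollary \ref{cor:ball}(ii), estimate \eqref{inball} shows that every exceptional ball lies in $\ol\Om$. It is therefore a component of $\Om$.
\end{proof}

\subsection{Upper estimates}\label{sec:upper}
The main difficulty is that the balls of $\Om$ may touch.

\begin{prop}\label{prop:upper}
Let $a>\lam_\infty$, and let $B'_1,\dots,B'_{N'}$ be the critical balls with $\lam(B'_i)\ge a$. For $\del_0>0$ put $K:=\{x:\dist(x,B'_i)\ge\del_0\text{ for all }i\}$ and $g(t):=\max_Ku(\cdot,t)$. Then $\limsup_{t\to\infty}g(t)/t\le a$.
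\end{prop}
\begin{proof}
No point lies in the closures of three disjoint critical balls. So we may take $\del_0<1/4$ so small that, for every critical ball $B$ disjoint from the $B_i'$, the lenses $\ol B\cap\{\dist(\cdot,B'_i)\le\del_0\}$ are pairwise disjoint and have diameter less than $1/4$.

Suppose the conclusion fails. Let $s_j$ be the first time at which $g(t)-at=j$. Then $s_j\to\infty$ and $g(s_j)-\ell(s_j)\ge(a-\lam_\infty)s_j$. The functions
\[
w_j(x,t):=u(x,s_j+t)-g(s_j),\qquad -s_j\le t\le0,
\]
satisfy $w_j\le at$ on $K$.

\emph{Step 1: a new ball.} Take $\Om$ from Corollary \ref{cor:ball}(ii) for the times $s_j$. The $B'_i$ are among its components. Apply Corollary \ref{cor:ball}(i), with $\del=\del_0/4$, at a maximum point of $u(\cdot,s_j)$ on $K$. Along a subsequence, the resulting balls converge to a ball contained in one component $B=B(z,\rho)$ of $\Om$. This component is within $2\del$ of $K$, so it is none of the $B'_i$. Hence
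\begin{equation}\label{newball}
\lam(B)<a,\qquad w_j(\cdot,0)\ge-L\ \text{ on }B(z,\rho/2)\text{ for large }j.
\end{equation}
Also $w_j\to-\infty$ locally uniformly outside $\ol\Om$.

\emph{Step 2: a limit that lives on $\ol B$.} Suppose first that $n\ge3$. Let $\Sigma$ be the finite set of points where $B$ touches other components of $\Om$. Let $w$ be the upper half-relaxed limit of $w_j$ on $\ol B\setminus\Sigma$, and put $w=-\infty$ outside $\ol B$.

For $n=2$ we take $\Sigma=\emptyset$ and first disconnect the balls. Choose $k_j$ so large that the conclusion of Corollary \ref{cor:ball}(ii) also holds for $v_j:=u^{k_j}(\cdot,s_j)$, with the same levels and the same $\Om$. Let $b_j:=(g(s_j)+\ell(s_j))/2$, and let $D_j$ be the component of $\{v_j>b_j\}$ that contains $B(z,1/2)$. We claim that all limit points of $D_j$ lie in $\ol B$.

If not, then for some small $\eta>0$ there are polygonal paths in $D_j$, starting at $z$ and staying within $\eta$ of $B$, that end at points $y_j\to y$ with $\dist(y,B)=\eta$. For small $\eta$, the point $y$ lies in the closure of a component that touches $B$ at a point $p$. Moreover, the common tangent line at $p$ meets $\ol\Om\cap\{\dist(\cdot,B)\le\eta\}$ only at $p$.

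Choose $z'\in B(z,1/2)$ not collinear with $p$ and $y$. Extend the paths to start at $z'$, and close them with the segments $[y_j,z']$. The segment $[y,z']$ crosses the tangent line at a point $q\ne p$. Fix $x^*\notin\ol\Om$ on the segment between $p$ and $q$. For large $j$, the ray from $x^*$ through $q$ misses the path and crosses $[y_j,z']$ once. So $x^*$ lies in a bounded component $O_j$ of the complement of the closed curve.

Let $\phi_j:=M\log\dist(\cdot,\pi_j)$, where $\pi_j$ is the line through $y_j$ and $z'$. For large $M$, independent of $j$, we have $\cF[\phi_j]=M/\dist(\cdot,\pi_j)>c$ in $O_j\setminus\pi_j$. By \eqref{ell}, the minimum of $v_j-\phi_j$ over $\ol{O_j}\setminus\pi_j$ is attained on the path. Thus $v_j(x^*)\ge b_j-C$, which contradicts $x^*\notin\ol\Om$. The claim follows.

On $\pl D_j$ we have $w_j\le b_j-g(s_j)\to-\infty$. Let $w$ be the upper half-relaxed limit of the functions equal to $w_j$ on $D_j$ and to $-\infty$ elsewhere.

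In both cases $w$ has the following properties. It equals $-\infty$ outside $\ol B$, it inherits \eqref{time}, and it satisfies $w(z,0)\ge-L$ and $w\le at$ on $\inter K$. Off $\Sigma$ it is a subsolution of the equation in (C) wherever it is locally bounded above. Finally, each truncation $w^M:=\max\{-M,\min\{w,M\}\}$ satisfies $\cF[w^M(\cdot,t)]\ge-c$ off $\Sigma$.

\emph{Step 3: $w\le at+c$ off $\Sigma$.} It remains to consider the lenses. Each has an open neighborhood $D\subset B(x_0,1/4)$ with $\pl D\cap\ol B\subset\inter K$. Put
\[
l(x):=\sum_{p\in\Sigma}\big(\log|x-p|+|x-p|\big).
\]
Since $n\ge3$ whenever $\Sigma\ne\emptyset$, a direct computation gives
\begin{equation}\label{log}
\tr_\nu D^2l\ge|Dl|-\#\Sigma\qquad\text{for every unit vector }\nu.
\end{equation}
For small $\ep$, the function $\phi:=-c|x-x_0|^2-\ep l$ therefore satisfies $\tr_\nu D^2\phi+|D\phi|<-c$ in $D\setminus\Sigma$ for every $\nu$. It also tends to $+\infty$ at $\Sigma$. So $w^M(\cdot,t)-\phi$ attains its maximum over $\ol D\setminus\Sigma$ on $\pl D$. Let $\ep\to0$ and then $M\to\infty$.

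\emph{Step 4: conclusion.} Extend $w$ to $\Sigma$ by its upper limit. By Lemma \ref{lem:remove}, $w$ is a subsolution in all of $\R^n$. Thus $(w(x,t-T)+aT-c)_+$ is a subsolution on $[0,T]$ with source $f\one_{\ol B}$ and zero initial data. It lies below $u^B$, so $aT-c-L\le m^B(T)$ for every $T$. Hence $\lam(B)\ge a$, which contradicts \eqref{newball}.
\end{proof}

Parts (i) and (ii) of Theorem \ref{thm:main1} follow. In Proposition \ref{prop:upper}, take any $a>\lam(B_i)$ for a compact subset of $B_i$, and any $a>\lam_\infty$ for a compact subset of the exterior.

\subsection{The source on an exceptional sphere}
\begin{prop}\label{prop:trace}
Every critical ball satisfies
\[
\lam(B)\le\langle f\rangle_{\pl B},\qquad\lam_\infty\ge\min\{\lam(B),\langle f_*\rangle_{\pl B}\}.
\]
\end{prop}
\begin{proof}
Let $r$ be the distance from the center of $B$. Given a smooth function $g$ on $\pl B$ with mean $\bar g$, solve $\Delta_{\pl B}\chi=\bar g-g$. Extend $g$ and $\chi$ to be constant along rays. For $\phi:=M(\rho-r)+\chi$ and $|r-\rho|\le\del$,
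\begin{equation}\label{corr}
\cF[\phi]=M(1-\rho/r)+\bar g-g+O(\del+1/M).
\end{equation}
Below we choose $\del$ small, then $M$ large, and then $T$ large.

Take $g>f$ on $\pl B$, and hence near $\pl B$. Suppose $\bar g<a<\lam(B)$, and maximize $u^B-at-\phi$ over $\{\rho-\del\le r\le\rho\}\times[0,T]$. By \eqref{inball}, the maximum tends to $\infty$ with $T$. It is not attained at $r=\rho-\del$, because \eqref{inball} shows that the values at $r=\rho-\del/2$ are larger. Since $u^B=0$ outside $\ol B$, it is a local maximum in space, at a positive time. Then \eqref{corr} gives $a\le\bar g+O(\del+1/M)$, a contradiction. Letting $\bar g\downarrow\langle f\rangle_{\pl B}$ proves the first inequality.

Now take $g<f_*$ on $\pl B$ and $a<\min\{\lam(B),\bar g\}$. Let $\mu$ be the minimum of $u_*-at-\phi$ over $\{\rho-M^{-2}\le r\le\rho+\del\}\times[0,T]$. Suppose $\mu\to-\infty$ as $T\to\infty$. By \eqref{inball}, the minimum is attained at a time $t_0>0$ and off the inner sphere, and
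\[
u_*(\cdot,t_0)\ge at_0+\mu-M\del/2-\max|\chi|\qquad\text{on }\{r\le\rho+\del/2\}.
\]
Lemma \ref{lem:spread} then gives $u_*(\cdot,t_0)\ge at_0+\mu-M\del/2-C_\del$ on the outer sphere. So for large $M$ the minimum is not attained there either. Now \eqref{corr} gives $a\ge\bar g-O(\del+1/M)$, a contradiction.

Thus $u_*\ge at-C$ on $\{r\le\rho+\del/2\}$, and Lemma \ref{lem:spread} yields $\lam_\infty\ge a$.
\end{proof}

This proves Theorem \ref{thm:main1}(iii). The last assertion of that theorem follows because $f-f_*=c\one_{\pl E}$ when $f=c\one_E$.

\section{The behavior on an exceptional sphere}\label{sec:example}
In this section we prove Theorem \ref{thm:main2}. Let $n=2$, $c=1$ and $B=B(0,1)$. We use polar coordinates, write primes for derivatives in $\theta$, and put
\[
S(I,r_1,r_2):=\{\theta\in I,\ r_1\le r\le r_2\}.
\]
We write $u_E$ and $\lam_\infty(E)$ for the objects associated with $f=\one_E$.

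\subsection{Barriers near the circle}
Suppose the level curves $\{W(\cdot,t)=h\}$ are given by $r=1+\varrho(\theta,h,t)$ with $\varrho_h<0$. Their curvature is $1-\varrho-\varrho''+O(\|\varrho\|^2)$, where $\|\varrho\|:=|\varrho|+|\varrho'|+|\varrho''|$. Hence
\begin{equation}\label{lin}
|\varrho_h|\,(W_t-\cF[W]-f)=\varrho_t+f\varrho_h-\varrho''-\varrho+O(\|\varrho\|^2).
\end{equation}
In particular, for a smooth $\psi(\theta)>0$, as $r\to1$ and $s\downarrow0$,
\begin{align}
\cF\Big[\log\frac{1+s-r}\psi\Big]&=\frac s{1+s-r}-\frac{\psi''}\psi-1+o(1)&&(r\le1+s/2),\label{in}\\
\cF\Big[-\log\frac{r-1}\psi\Big]&=\frac{\psi''}\psi+1+o(1)&&(r>1).\label{out}
\end{align}
Formula \eqref{in} also holds for $s=0$ and $r<1$.

Let $I$ be a closed set of angles with $m|I|<1/4$. Take a smooth $g\ge m\one_I$ with $\int g<1/4$, solve $\chi''=\bar g-g$, and put $\psi=e^\chi$. Then $|\chi'|\le1/4$, so $\psi''/\psi\le1-m\one_I$. By \eqref{out},
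\begin{equation}\label{outer}
\phi_{I,m}:=-\frac1m\log\frac{r-1}\psi\quad\text{satisfies}\quad\cF[\phi_{I,m}]+\one_I<\frac3m\quad\text{for small }r-1>0.
\end{equation}

\subsection{Choice of the parameters}
\emph{The inner source.} Let $\psi_0:=e^{-2\cos\theta}$ and $J:=\{|\theta-\pi|<1/5\}$. Then
\begin{equation}\label{psi0}
\psi_0''/\psi_0+1\le21/4\quad\text{everywhere},\qquad\psi_0''/\psi_0+1\le-4/5\quad\text{on }\ol J.
\end{equation}
Put $\phi:=\frac17\log((1-r)/\psi_0)$. By \eqref{in}, near the circle we have $\cF[\phi]>-6/7$, and $\cF[\phi]>1/14$ for $\theta\in\ol J$. Take a smooth $\Theta\le0$ with $0\le\Theta'\le1$, equal to the identity below a very negative $s_0$ and constant above $s_0+1$. Choose $\del_0$ such that $\phi<s_0$ for $1-\del_0\le r<1$, and set
\[
E_0:=\ol B\setminus\{\theta\in J,\ r>1-\del_0\}.
\]
Then $(t/14+\Theta(\phi))_+$, extended by $0$, is a subsolution with source $\one_{E_0}$. Hence
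\begin{equation}\label{fast}
u_{E_0}\ge t/14-C\qquad\text{on each compact subset of }B.
\end{equation}

\emph{The wide arc.} Let $I$ be a closed arc about $\theta=0$ of length less than $1/240$. Take a smooth $\Theta\ge0$ with $0\le\Theta'\le1$, such that $\Theta=0$ below a large $s_1$ and $\Theta'=1$ above $s_1+1$. Choose $\ep_0$ such that $\phi_{I,60}>s_1+1$ for $1<r\le1+\ep_0$. By \eqref{outer}, $t/20+\Theta(\phi_{I,60})$ is a supersolution in $\{r>1\}$ for the source $\one_{S(I,1,1+\ep_0)}$. It is infinite on the circle. Therefore
\begin{equation}\label{slow}
\lam_\infty(E)\le1/20\qquad\text{whenever }E\subset\ol B\cup S(I,1,1+\ep_0).
\end{equation}

Fix a smooth $g_1$ supported in the interior of $I$, with $0\le g_1\le1=\max g_1$. The top eigenvalue of $\pl_\theta^2+\mu g_1$ is $(1-o(1))\mu$ as $\mu\to\infty$. So for some large $\mu$ its positive eigenfunction $\psi_1$ satisfies
\begin{equation}\label{psi1}
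\psi_1''/\psi_1>\mu/20+7-\mu g_1.
\end{equation}
After a small perturbation, which preserves \eqref{psi1}, the quotient $\psi_1/\psi_0$ has finitely many critical points. Define $\eta>0$ by
\[
4\eta:=\frac7{\mu+7}\Big(\frac1{14}-\frac1{20}\Big).
\]

\emph{The narrow arcs.} Fix a smooth $g_2\ge0$ that equals $1$ off $J$ and vanishes on a subarc of $J$. The lowest eigenvalue of $-\pl_\theta^2+g_2/p$ is at most a constant $C_0$ independent of $p>0$. Choose $p$ with $p(C_0+2)\le\eta$, and let $\psi_2>0$ be the eigenfunction. Then
\begin{equation}\label{psi2}
g_2-p\psi_2''/\psi_2\le pC_0.
\end{equation}
Choose $m$ with $3/m\le\eta$ and $1/(pm)\le\eta/2$. Let $I'\subset I$ be a finite union of closed arcs with $m|I'|<1/4$, such that $\ol{I\setminus I'}$ contains no critical point of $\psi_1/\psi_0$.

We call $E$ \emph{thin} if it is the union of $E_0\cup S(I',1,1+\ep_0)$ and finitely many sectors $S(I,r_1,r_2)$ with $1<r_1<r_2\le1+\ep_0$.

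\subsection{Slow and fast periods}
\begin{lem}\label{lem:slow}
If $E$ is thin, then $\max_{\pl B}u_E(\cdot,T)<(\lam_\infty(E)+2\eta)T$ for all large $T$.
\end{lem}
\begin{proof}
The boundary of $E$ consists of radial segments and arcs centered at $0$. By Theorem \ref{thm:main1}(iii), only $B$ can be exceptional. So, with $\lam:=\lam_\infty(E)+\eta$, we have $u_E\le\lam t+C$ on $r=1+\ep$, for any fixed $\ep>0$. Take $\ep$ so small that the source in $1<r\le1+\ep$ is at most $\one_{I'}$. Comparison with $\lam t+\phi_{I',m}+C$ gives
\[
u_E\le\lam t+\frac1m\log\frac1{r-1}+C\qquad\text{for }1<r\le1+\ep.
\]
Put $s:=e^{-T/p}$, and fix a small $\del<\del_0$. By \eqref{in} and \eqref{psi2},
\[
W:=\lam t+\frac1m\log\frac1s+p\log\frac{1+s-r}{s\psi_2}+C'
\]
is a strict supersolution in $1-\del\le r\le1+s/2$. For large $C'$, independent of $T$, it lies above $u_E$ at $t=0$ and on the outer circle. On the inner circle, $W\ge T\ge u_E$ for $t\le T$. Hence $u_E(\cdot,T)\le\lam T+T/(pm)+C$ on $\pl B$.
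\end{proof}

\begin{lem}\label{lem:fast}
Let $E$ be thin and $\ep>0$ small. For every large $T$ there is $\ep'\in(0,\ep)$ such that $E':=E\cup S(I,1+\ep',1+\ep)$ satisfies
\[
u_{E'}(\cdot,T)\ge(\lam_\infty(E)+3\eta)T\qquad\text{on }\pl B.
\]
\end{lem}
\begin{proof}
Put $\lam:=\lam_\infty(E)-\eta/2$, so that $\lam<1/20$ by \eqref{slow}. Define $W$ through
\[
\varrho=a\psi_1-b\psi_0,\qquad a:=e^{-\mu(h-\lam t)},\qquad b:=e^{7(h-t/14)},
\]
on the annulus $A:=\{1-\del\le r\le1+\ep\}$, where $\ep\le\del$ and $\del$ is small. Since $a^7b^\mu\to0$ as $t\to\infty$, there is $t_0$ such that $a+b\le C\del$ on $A\times[t_0,\infty)$.

Let $f^+$ be the indicator function of the interior of $E_0\cup S(I,1,2)$. With this source, the right side of \eqref{lin} is $a\psi_1A_1+b\psi_0A_0+O((a+b)^2)$, where
\[
A_1=\mu(\lam-f^+)-\psi_1''/\psi_1-1,\qquad A_0=\tfrac12-7f^++\psi_0''/\psi_0+1.
\]
By \eqref{psi1}, $A_1\le-8$. By \eqref{psi0}, $A_0\le6$ everywhere and $A_0\le-1/4$ for $r<1$. For $r\ge1$ we have $a\psi_1\ge b\psi_0$. In every case
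\[
a\psi_1A_1+b\psi_0A_0\le-\tfrac14(a\psi_1+b\psi_0).
\]
So $W_t-\cF[W]<f^+$ on $A\times[t_0,\infty)$ if $\del$ is small. The gap is uniform on $A\times[t_0,T]$, because $f^+$ is lower semicontinuous.

Inside $A$, the function $\one_{\inter E'}$ is smaller than $f^+$ only on the strip $S(\ol{I\setminus I'},1,1+\ep')$. For $r=1$ we have $\varrho'=a\psi_0(\psi_1/\psi_0)'$. Hence, for $t_0\le t\le T$ and small $\ep'$, the gradient $DW$ is uniformly nonradial on this strip. Put
\[
\widetilde W:=W+\gamma\sqrt{(r-1)^2+\ep'^2}.
\]
For small $\gamma$ we have $\cF[\widetilde W]\ge\cF[W]-C_T\gamma$ on $A\times[t_0,T]$. On the strip there is an additional gain of at least $\gamma/(C_T\ep')$. Choose $\gamma$ small and then $\ep'$ small. Then $\widetilde W$ is a strict subsolution with source $\one_{\inter E'}$.

On the outer circle $W\le\lam t+C$, and on the inner circle $W\le t/14+C$. By Lemma \ref{lem:add} for $u_E\le u_{E'}$, and by \eqref{fast}, we get $\widetilde W-C\le(u_{E'})_*$ on the parabolic boundary. Here $C$ is independent of $T$ and $\ep'$. The same inequality then holds inside. On $\pl B$ we have $a\psi_1=b\psi_0$, so
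\[
W(\cdot,T)\ge\frac{\mu\lam+7/14}{\mu+7}\,T-C\ge(\lam+4\eta)T-C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main2}}]
We construct thin sets $E_1\subset E_2\subset\cdots$, starting from any thin set. Write $\lam_j:=\lam_\infty(E_j)$. Given $E_j$, choose $t_j\ge j$ as in Lemma \ref{lem:slow}.

As $\ep\downarrow0$, the sets $E_j\cup S(I,1,1+\ep)$ decrease to $E_j$. So for some $\ep_j<\min\{\ep_{j-1},1/j\}$, the solution for $E_j\cup S(I,1,1+\ep_j)$ is still less than $(\lam_j+2\eta)t_j$ on $\pl B$ at time $t_j$. Lemma \ref{lem:fast} gives $t'_j\ge j$ and a thin set $E_{j+1}=E_j\cup S(I,1+\ep_j',1+\ep_j)$ whose solution is at least $(\lam_j+3\eta)t_j'$ on $\pl B$ at time $t_j'$.

The set $E:=\bigcup_jE_j$ is compact, and $E_{j+1}\subset E\subset E_j\cup S(I,1,1+\ep_j)$. The numbers $\lam_j$ increase to a limit $\bar\lam$. Thus on $\pl B$,
\[
\liminf_{t\to\infty}\frac{u_E}t\le\bar\lam+2\eta<\bar\lam+3\eta\le\limsup_{t\to\infty}\frac{u_E}t.\qedhere
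\]
\end{proof}

\section{Squares and convex polytopes}\label{sec:polytope}
Write $Q=\bigcap_j\{\nu_j\cdot x\le h_j\}$ with unit vectors $\nu_j$. After rescaling $d$, we may assume $h_j\ge1$. Let $u_d$ be the maximal solution with source $c\one_{dQ}$.

\subsection{A comparison estimate}
We need a norm whose unit sphere is flat in the directions $\pm\nu_j$. Let $P_j$ be the projection onto $\nu_j^\perp$, and put
\[
N_j(z):=\big((\nu_j\cdot z)^4+|P_jz|^4/16\big)^{1/4}.
\]
Then $N_j(z)\le|z|$, with equality only on the line $\R\nu_j$. For small $\del$, take a smooth, convex, $1$-homogeneous regularization of $\max\{|z|,(1+\del)\max_jN_j(z)\}$. This gives a norm $N$, smooth away from $0$, such that $|z|\le N\le2|z|$ and $N=(1+\del)N_j$ in a cone about $\R\nu_j$. With $\omega_j:=|P_jz|/|z|$,
\begin{equation}\label{flat}
|D^2N(z)|\le C\omega_j^2/|z|,\qquad|P_jDN(z)|\ge\omega_j^3/C.
\end{equation}
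Near $\R\nu_j$ this is a direct computation. Elsewhere it follows by compactness, since convexity prevents $P_jDN$ from vanishing off that line.

\begin{prop}\label{prop:holder}
Let $d$ range over a compact subset of $(0,\infty)$. There are constants $L$ and $A$ such that the following holds for small $\ep>0$ and $d\le d'\le d+\ep$. Put
\[
\beta:=d'/(d-\ep),\qquad U(x,t):=\beta^{-2}u_{d'}(\beta x,\beta^2t).
\]
If $v\ge0$ is a lower semicontinuous supersolution with source $c\one_{dQ}$, then
\[
U(x,t)\le v(y,t)+8L|x-y|^{1/4}+A\ep^{1/4}t\qquad\text{for }|x-y|\le1/8.
\]
\end{prop}
\begin{proof}
The function $U$ satisfies \eqref{time} and $U_t\le\tr_\nu D^2U+\beta|DU|+c\one_{(d-\ep)Q}$, where $1\le\beta\le1+C\ep$. We fix a small $\eta>0$, then a large $L$, and then a large $A$.

\emph{The test function.} Put
\[
Z(x,r):=r\Big(1-\eta\sum_j\tanh\sqrt{(\nu_j\cdot x-dh_j)^2+r^2}\Big)\in[r/2,r].
\]
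For $0<r\le1$,
\begin{equation}\label{Z}
|Z_r-1|+|Z_{rr}|+|D_xZ_r|\le C\eta,\qquad|D_xZ|\le C\eta r,\qquad D_x^2Z\le C\eta rI.
\end{equation}
If $|\nu_i\cdot x-dh_i|\le r$, the last bound improves to
\begin{equation}\label{Z2}
D_x^2Z\le C\eta rI-(\eta/C)\,\nu_i\otimes\nu_i.
\end{equation}
Let $\zeta(x,y):=Z(x,N(x-y))$. Choose $\Theta\in C^2([0,1/2))$ such that:
\begin{itemize}
\item $\Theta=0$ on $[0,\ep/8]$, $\Theta'>0$ on $(\ep/8,1/2)$, and $\Theta\to\infty$ at $1/2$;
\item $\Theta'(s)\le Ls^{-3/4}$ for $s\le1/4$, and $\Theta'(s)\ge Ls^{-3/4}$ for $s\ge\ep/4$.
\end{itemize}
If the proposition fails, then for some $T$ and $\del'>0$ the function
\[
U(x,t)-v(y,t)-\Theta(\zeta(x,y))-A\ep^{1/4}t-\del'/(T-t)
\]
has a positive maximum at a point with $t>0$ and $\zeta<1/2$. At this point write $r:=N(x-y)<1$ and $q:=\Theta'(\zeta)$. Let $\mu>A\ep^{1/4}$ be the time derivative of the penalty.

Call the point \emph{bad} if $x\in(d-\ep)Q$ and $y\notin\inter(dQ)$. If it is not bad, the source at $x$ is at most the source at $y$. If it is bad, then $r\ge\ep$ and $|\nu_i\cdot x-dh_i|\le r$ for some $i$.

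\emph{The viscosity inequalities.} We apply the theorem on sums \cite[Theorem 8.3]{CIL}. If $\zeta\le\ep/8$, the spatial derivatives of the penalty vanish up to second order and the point is not bad. This gives $\mu\le0$, which is false. Hence $q>0$. The gradients are
\[
p_x=q(Z_rDN+D_xZ),\qquad p_y=qZ_rDN,
\]
so $|p_y|\ge q/2$ and $|p_x-p_y|\le C\eta rq$. Choose orthonormal bases $(a_k)$ of $p_x^\perp$ and $(b_k)$ of $p_y^\perp$ with $|a_k-b_k|\le C\eta r$.

For $s\in[0,1]$, test the matrix inequality with the vectors $(a_k,(1+s)b_k)$. They are orthogonal to $D\zeta$, so $\Theta''$ does not contribute. The vectors $\xi_k:=a_k-(1+s)b_k$ satisfy $|\xi_k|\le s+C\eta r$ and $|DN\cdot\xi_k|\le C\eta r$. By \eqref{Z} and \eqref{Z2}, the matrices $X,Y$ from the theorem on sums satisfy, up to an arbitrarily small error,
\[
\sum_k\big(Xa_k\cdot a_k-(1+s)^2Yb_k\cdot b_k\big)\le Cq\big(\eta r+|D^2N|s^2\big)-\one_{\rm bad}\frac{\eta q}C\sin^2\al.
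\]
Here $\al$ is the angle between $p_x$ and $\nu_i$. Subtract $(1+s)^2$ times the inequality for $v$ from the inequality for $U$, and use $U_t\le c$. We obtain
\begin{equation}\label{main}
\mu+(2s+s^2)(|p_y|-c)\le Cq\big(\eta r+\ep+|D^2N|s^2\big)+\one_{\rm bad}\Big(c-\frac{\eta q}C\sin^2\al\Big).
\end{equation}

\emph{The contradiction.} If $\zeta<\ep/4$, then $r<\ep/2$ and the point is not bad. With $s=0$, \eqref{main} gives $\mu\le CL\ep^{1/4}$, which is false for large $A$.

So $q\ge Lr^{-3/4}$, and $|p_y|-c\ge q/4$ for large $L$. Let $\varkappa:=\min\{1,1/|D^2N|\}\ge r/C$, and take $s$ to be a small multiple of $\varkappa$. Then the left side of \eqref{main} exceeds $Cq|D^2N|s^2$ by at least $\mu+q\varkappa/C$.

The term $Cq\eta r$ is absorbed by $q\varkappa/C$ when $\eta$ is small. So is $Cq\ep$, unless $r\le C\ep$. In that case $Cq\ep\le CL\ep^{1/4}$, which is absorbed by $\mu$. It follows that the point is bad and
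\[
q(\varkappa+\sin^2\al)\le C,
\]
with $C$ independent of $L$. If $\omega_i\le r^{1/8}$, then \eqref{flat} gives $\varkappa\ge r^{3/4}/C$. Otherwise it gives $\sin\al\ge r^{3/8}/C-C\eta r$, so $\sin^2\al\ge r^{3/4}/C$ for small $\eta$. In both cases $L\le C$, which is false for large $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main3}}
(i) Take $d'=d$, evaluate $U$ at $x/\beta$, and let $\ep\to0$. By \eqref{time},
\[
u_d(x,t)\le v(y,t)+8L|x-y|^{1/4}\qquad\text{for }|x-y|\le1/8.
\]
Apply this to the lower envelope $v$ of any solution. With $x=y$, maximality gives uniqueness. The H\"older estimate then follows.

(ii) By (i) and Lemma \ref{lem:add}, $m(t)\le\ell(t)+C$. Since $m$ is subadditive,
\[
\lam_\infty t\le m(t)\le\ell(t)+C\le\lam_\infty t+C.
\]
Together with $u\ge\ell(t)-C|x|$, this proves (ii) with $\lam(d)=\lam_\infty$.

(iii) The function $U$ in Proposition \ref{prop:holder} has speed $\lam(d')$. Taking $\ep=d'-d$ gives
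\[
0\le\lam(d')-\lam(d)\le A(d'-d)^{1/4}.
\]
By (a) of the Introduction, $\lam=0$ for small $d$ and $\lam=c$ for large $d$. It remains to exclude $\lam(d)=\lam(d')=\lam\in(0,c)$ with $d<d'$.

Choose $\beta>1$ with $\beta d<d'$, and now put $U(x,t):=\beta^2u_d(x/\beta,t/\beta^2)$. This function has driving force $1/\beta$, source $c\one_{\beta dQ}$ and speed $\lam$. Let $V$ be the upper half-relaxed limit of $U-\lam t$ as $t\to\infty$, and let $v$ be the lower half-relaxed limit of $u_{d'}-\lam t$. They are finite by (ii), and
\[
\lam\le\tr_\nu D^2V+\beta^{-1}|DV|+c\one_{\beta dQ},\qquad\lam\ge\cF[v]+c\one_{\inter(d'Q)}.
\]
Fix $\lam'\in(\lam,\beta\lam)$. Outside a large ball, $(\lam t+C-\beta\lam|x|)_+$ is an upper barrier for $U$, and $\lam t-C-\lam'|x|$ is a lower barrier for $u_{d'}$. Hence $V(x)-v(y)\to-\infty$ as $|x|\to\infty$ with $|x-y|$ bounded.

Put $\del:=(d'-\beta d)/3$. Take $\Theta\in C^2([0,2\del))$ with $\Theta=0$ on $[0,\del]$, $\Theta'>0$ on $(\del,2\del)$, and $\Theta\to\infty$ at $2\del$. Consider a maximum point of $V(x)-v(y)-\Theta(|x-y|)$. At this point, $x\in\beta dQ$ implies $y\in\inter(d'Q)$.

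If $|x-y|\le\del$, the two inequalities give $\lam\le c\one_{\beta dQ}(x)$ and $\lam\ge c\one_{\inter(d'Q)}(y)$. This is impossible because $0<\lam<c$. Otherwise the theorem on sums gives $(1-\beta^{-1})\Theta'(|x-y|)\le0$, which is also impossible.

(iv) This follows from (iii) and from (b) of the Introduction. \qed

\section{Conclusion}
For every compact source and in every dimension, the asymptotic speed exists off finitely many critical spheres. It is independent of $x$ unless one of these spheres carries a piece of $\pl E$ of positive measure. Our planar example shows that existence at every point is false in general.

Several questions remain. We have no closed formula for $\lam(d)$ between the two thresholds, and we do not claim that the exponent $1/4$ is optimal. We prove that $u-\lam(d)t$ is locally bounded, but not that it converges. The corresponding convergence problem for general Lipschitz sources is discussed in \cite{GMT2}.

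\section{Appendix}
\begin{lem}\label{lem:dist}
Let $v$ be Lipschitz, with $|\cF[v]|\le\ep$ in $\R^n$ and $v<0$ outside $B(0,3R)$. For $\sig\in(0,1)$ put $d(x,\sig):=\dist(x,\{v\le\sig\})$ and $e(x,\sig):=\dist(x,\{v\ge\sig\})$. Let $\zeta$ denote a Lipschitz function with $0\le\zeta\le1$.
\begin{itemize}
\item[(i)] Suppose $d\le\rho+\eta$ with $0<\eta\le1$. Put $\rho':=\rho+2\eta$ and $G:=(\rho'-d)^2/2$. There is $\omega\ge0$ with $\int_0^1\omega\le C\ep/\eta^2$ such that, for a.e.\ $\sig$,
\[
-\int(DG\cdot D\zeta+n\zeta)\ge-\omega(\sig)\qquad\text{whenever }\zeta=0\text{ on }\{v\le\sig\}.
\]
\item[(ii)] Suppose $v(y)\ge1$. There is $\omega'\ge0$ with $\int_0^1\omega'\le C\ep$ such that, for a.e.\ $\sig$,
\[
-\int De\cdot D\zeta\le\int\zeta+\omega'(\sig)
\]
whenever $\zeta=0$ on $\{v\ge\sig\}$ and outside $B(y,1)$.
\end{itemize}
The constant $C$ depends only on $n$ and $R$.
\end{lem}
\begin{proof}
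(i) Let $\phi$ touch $d$ from below at $(x_0,\sig_0)$, where $d_0:=d(x_0,\sig_0)>0$. Let $y_0$ be a point of $\{v\le\sig_0\}$ nearest to $x_0$, and put $\nu:=(y_0-x_0)/d_0$. Near $(x_0,y_0)$ we have
\[
\phi(x,v(y))\le|x-y|,
\]
with equality at $(x_0,y_0)$. Thus $D\phi=-\nu$ and $D^2\phi\,\nu\cdot\nu\le0$. Since $v$ is Lipschitz, $a:=-\phi_\sig>0$.

Put $\beta:=1-d_0/\rho'\ge\eta/\rho'$, and define $\Psi$ implicitly by
\[
\phi(x_0+\beta\xi,\Psi(\xi))=|d_0\nu+(1-\beta)\xi|.
\]
Then $\Psi$ touches $v(y_0+\cdot)$ from below at $0$. Differentiation gives $aD\Psi=-\nu$ and
\[
\ep a\ge a\cF[\Psi]=\beta^2\tr_\nu D^2\phi-\frac{\rho(1-\beta)^2}{d_0}+1\ge\beta^2\Delta\phi+\frac{\beta\rho}{\rho'}.
\]
Hence $\Delta\phi\le\ep a/\beta^2-\rho/(\rho'-d_0)$. In terms of $G$, this says
\[
\Delta G+\ep(\rho'/\eta)^2G_\sig\ge n\qquad\text{in }\{(x,\sig):v(x)>\sig\}
\]
in the viscosity sense. The operator has constant coefficients, so sup-convolution shows that the inequality also holds in distributions.

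The function $G$ is nondecreasing and right continuous in $\sig$. Test with $\zeta\in C_c^\infty(\{v>\sig\})$, integrate over $[\sig,\sig+s]$, divide by $s$, and let $s\to0$. This gives the claim with
\[
\omega:=\ep(\rho'/\eta)^2\frac{\rm d}{{\rm d}\sig}\int_{B(0,3R)}G\,dx,
\]
wherever the derivative exists. General $\zeta$ follow by approximation.

(ii) Let $\phi$ touch $e$ from below at $(x_0,\sig_0)$, where $e_0:=e(x_0,\sig_0)>0$, and let $y_0$ be a nearest point. Now $\phi_\sig>0$. The function defined by $\phi(x_0+\xi,\Psi(\xi))=e_0$ touches $v(y_0+\cdot)$ from above. As before, $\cF[\Psi]\ge-\ep$ gives $\Delta e\le1+\ep e_\sig$ in $\{e>0\}$. Integrate over $[\sig-s,\sig]$, use the left continuity of $e$, and take $\omega':=\ep\frac{\rm d}{{\rm d}\sig}\int_{B(y,1)}e\,dx$.
\end{proof}

\begin{lem}\label{lem:remove}
Let $n\ge3$ and let $\Sigma\subset\R^n$ be finite. Let $w$ be an upper semicontinuous function with values in $[-\infty,\infty)$ that is a subsolution of $w_t=\cF[w]+f$ for $x\notin\Sigma$. If its values on $\Sigma$ are its upper limits from outside $\Sigma$, then $w$ is a subsolution everywhere.
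\end{lem}
\begin{proof}
Let $w-\phi$ have a strict local maximum $0$ at $(p,t_0)$ with $p\in\Sigma$. Let $l$ be as in \eqref{log}, and fix $k>0$. Near $(p,t_0)$, the function $e^{k(w-\phi)}+\ep l$ attains a maximum $M_\ep$ at a point off $\Sigma$. As $\ep\to0$, these points tend to $(p,t_0)$, and $M_\ep-\ep l\to1$ there.

At such a point, $\tilde\phi:=\phi+k^{-1}\log(M_\ep-\ep l)$ touches $w$ from above. With $\gamma:=\ep/(k(M_\ep-\ep l))\to0$,
\[
D\tilde\phi=D\phi-\gamma Dl,\qquad D^2\tilde\phi=D^2\phi-\gamma D^2l-k\gamma^2Dl\otimes Dl.
\]
The subsolution inequality holds with a unit vector $\nu$ such that the projection $P_\nu$ onto $\nu^\perp$ annihilates $D\tilde\phi$. Thus $\gamma P_\nu Dl=P_\nu D\phi$. By \eqref{log},
\[
\phi_t+k|P_\nu D\phi|^2\le\tr_\nu D^2\phi+|D\phi|+f+\gamma\,\#\Sigma.
\]
Let $\ep\to0$ and then $k\to\infty$. We obtain a unit vector $\nu$ with $P_\nu D\phi=0$ for which the subsolution inequality holds at $(p,t_0)$.
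\end{proof}

\end{document}
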